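\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}}

\title{Simple Data Structures for Range (R\'enyi) Entropy Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A range entropy query asks for the Shannon or R\'enyi entropy of the colors of the input points inside an axis-parallel rectangle. Esmailpour, Krishnan and Sintos gave exact data structures with a space--time tradeoff for this problem, and approximate ones of near-linear size. We give short, self-contained proofs of all eight of their data structure theorems, with equal or better bounds. The exact structures become one table of frequency sums. Multiplicative approximation reduces to additive approximation, for every order $\alpha\ge1$ at once: delete the color of one random point, estimate the entropy of the rest, and put the color back. The deterministic structures on the line become one table of thresholds.
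\end{abstract}

\section{Introduction}
The Shannon entropy of a finite distribution $D$, and its R\'enyi entropy of order $\alpha>1$, are\footnote{Logarithms have base $2$, and $0\log 0=0$.}
\[
H_1(D)=\sum_c D(c)\log\frac1{D(c)},\qquad
H_\alpha(D)=-\frac1{\alpha-1}\log\sum_c D(c)^\alpha .
\]
Both measure how evenly the mass of $D$ is spread. Algorithms that partition a table for compression, or that build a histogram, evaluate them on many subsets of the same data. This led Krishnan and Sintos~\cite{KS}, and then Esmailpour, Krishnan and Sintos~\cite{EKS}, to study the following problem.

\begin{defi}[Range entropy query problem]
Preprocess a set $P$ of $n\ge2$ colored and weighted points in $\R^d$, where $d$ is a constant, so that the entropy $H_\alpha(P\cap R)$ of the color distribution in an axis-parallel query rectangle $R$ can be computed quickly. The case $\alpha=1$ is the \emph{S-entropy} query, and the case $\alpha>1$ is the \emph{R-entropy} query.
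\end{defi}

\paragraph{Useful notation.}
Colors are numbered from $1$ to at most $n$, and weights are positive. Let $w(R)$ be the weight of $P\cap R$, and let $w_c(R)$ be the weight of its points of color $c$. The color distribution is $D_R(c)=w_c(R)/w(R)$, and $H_\alpha(P\cap R)=H_\alpha(D_R)$. Empty ranges are answered with $0$ and are ignored below. For $\alpha>1$ and an additive error $\Delta>0$ we put
\[
\beta=\frac{\alpha^2}{(\alpha-1)^2},\qquad \eta=1-2^{(1-\alpha)\Delta}.
\]

\paragraph{Summary of results.}
The main result of~\cite{EKS} is a collection of eight data structure theorems, one in each subsection of its Sections 4--6. Their proofs use six entropy update formulas, fourteen lemmas, and several estimators imported from streaming and distribution testing. We prove all eight from three short lemmas. The only outside ingredients are the range tree and the inequalities of Jensen, Markov, Chebyshev and Hoeffding. Table~\ref{tab} compares the bounds. The conditional lower bounds of~\cite{EKS} are separate results, and we do not revisit them.

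\begin{itemize}
\item \emph{Exact queries} (Section~\ref{sec:exact}). We store a sum over colors instead of an entropy. Correcting it for one color means replacing one term, so a single grid serves every dimension and every order.
\item \emph{Additive approximation} (Section~\ref{sec:add}). We take a sample mean and bound its second moment directly.
\item \emph{Multiplicative approximation} (Section~\ref{sec:mult}). Deleting a color, estimating the rest, and restoring the color scales the error by at most twice the mass of the rest. For a \emph{random} color, the expected mass of the rest is at most twice the entropy. We never test for a heavy color, and never separate small from large entropy.
\item \emph{Deterministic approximation for $d=1$} (Section~\ref{sec:line}). For each left endpoint we record where a monotone function crosses a geometric sequence of thresholds. This replaces the lifting to the plane and the merging of approximate entropies.
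\end{itemize}
The theorems of~\cite{EKS} are stated for unit weights. Our first three theorems allow arbitrary positive weights, and the last assumes unit weights.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\resizebox{\textwidth}{!}{%
\begin{tabular}{|l|l|c|c|c|}
\hline
Type & Source & Space & Query time & Preprocessing\\\hline
exact, $d=1$ & \cite[\S4.1]{EKS} & $n+n^{2(1-t)}$ & $n^tL$ & $nL+n^{2-t}$\\
exact & \cite[\S4.2]{EKS} & $nL^{2d-1}+n^{(2d-1)t+1}$ & $n^{1-t}L^{2d}$ & $nL^{2d}+n^{(2d-1)t+1}L^{d+1}$\\
exact & Thm.~\ref{thm:exact} & $nL^{d-1}+(n/s)^{2d}$ & $sL^d$ & $nL^d+n(n/s)^{2d-1}$\\\hline
additive, $\alpha=1$ & \cite[\S5.1]{EKS}, Thm.~\ref{thm:add} & $nL^{d-1}$ & $L^{d+3}/\Delta^2$ & $nL^d$\\
additive, $\alpha>1$ & \cite[\S6.1]{EKS} & $nL^{d-1}$ & $\min\{\beta_0/\Delta^2,\eta^{-2}\}\,n^{1-1/\alpha}L^{d+1}$ & $nL^d$\\
 & Thm.~\ref{thm:add} & $nL^{d-1}$ & $\min\{\beta/\Delta^2,\eta^{-2}\}\,n^{1-1/\alpha}L^{d+1}$ & $nL^d$\\\hline
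multiplicative, $\alpha=1$ & \cite[\S5.2]{EKS} & $nL^d$ & $L^{d+3}/\eps^2$ & $nL^d$\\
 & Thm.~\ref{thm:mult} & $nL^{d-1}$ & $L^{d+3}/\eps^2$ & $nL^d$\\
multiplicative, $\alpha>1$ & \cite[\S6.3]{EKS} & $nL^d$ & $\beta_0\,n^{1-1/\alpha}L^{d+1}/\eps^2$ & $nL^d$\\
 & Thm.~\ref{thm:mult} & $nL^{d-1}$ & $\beta\,n^{1-1/\alpha}L^{d+1}/\eps^2$ & $nL^d$\\\hline
$d=1$, error $\eps H_1+\eps$ & \cite[\S5.3]{EKS} & $nL^2/\eps$ & $L^2\log(L/\eps)$ & $nL^5/\eps$\\
$d=1$, error $\eps\frac{\alpha+1}{\alpha-1}$ & \cite[\S6.2]{EKS} & $\alpha nL^2/\eps$ & $L^2\log(\alpha L/\eps)$ & $\alpha nL^5/\eps$\\
$d=1$, error $\eps H_1$ or $\eps\frac{\alpha}{\alpha-1}$ & Thm.~\ref{thm:line} & $nL/\eps$ & $\log(n/\eps)$ & $nL/\eps$\\\hline
\end{tabular}}
\caption{Bounds up to constant factors. Here $L=\log n$, $t\in[0,1]$, $1\le s\le n$, and $\beta_0=\alpha\max\{1,(\alpha-1)^{-2}\}\ge\beta/2$. The terms $n$ and $nL$ in the first row pay for storing and sorting the input. The structure in~\cite{EKS} incurs them, although the statement there leaves them out.}
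\label{tab}
\end{table}

\paragraph{Related work.}
Tabulating answers between block boundaries, and then correcting for the leftover points, is the range mode method of Krizanc, Morin and Smid~\cite{KMS}. They also count a color by searching its list of positions. Durocher and Morrison~\cite{DM} fill the table by one scan per row, and Chan et al.~\cite{CDLMW} carry the method to higher dimensions. The exact structure of~\cite{EKS} for $d=1$ is of this kind, whereas for $d>1$ that paper splits the points by color. Section~\ref{sec:exact} is the range mode method applied to a frequency sum.

Geometric thresholds for each left endpoint come from work on approximate range mode~\cite{BKMT,GJLT}. The two monotone functions to which we apply them are those of~\cite{EKS}, and we reprove their monotonicity. The range operations of Lemma~\ref{lem:range} are also those of~\cite{EKS}, implemented here in less space.

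The additive estimators are the usual ones for a distribution that can be sampled and evaluated~\cite{BDKR,CR,CKOS}. A sample bound in terms of $2^{(1-1/\alpha)H_\alpha}$, like the one in~\eqref{eq:moment} below, appears in~\cite{OS}.

Setting a heavy element aside to obtain a multiplicative estimate is an idea from streaming, used by Chakrabarti, Cormode and McGregor~\cite{CCM} and by Harvey, Nelson and Onak~\cite{HNO}. It is the basis of the multiplicative results in~\cite{EKS}. Closest to Section~\ref{sec:mult} is the Shannon entropy estimator of Golia, Juba and Meel~\cite{GJM}. It also samples conditionally on avoiding one element, and a finer variance analysis lets it use a logarithmic factor fewer samples than ours. All these algorithms decide whether a heavy element exists and treat the two outcomes separately. The step that we believe to be new is Lemma~\ref{lem:delete}, which removes this decision and covers all orders $\alpha\ge1$.

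\section{Preliminaries}
We work in the real RAM, with logarithms, powers and uniform random numbers at unit cost. ``With high probability'' means with probability at least $1-n^{-\gamma}$, for any prescribed constant $\gamma$. Suppose that a trial lands in a target interval with probability at least $3/4$. By Hoeffding's inequality, the median of $O(\log n)$ independent trials lands there with high probability.

\paragraph{Frequency sums.}
Let $f(x)=x\log x$ if $\alpha=1$, and $f(x)=x^\alpha$ if $\alpha>1$. Put $\Phi(R)=\sum_c f(w_c(R))$. The definitions give
\begin{equation}\label{eq:phi}
H_1(P\cap R)=\frac{f(w(R))-\Phi(R)}{w(R)},\qquad
H_\alpha(P\cap R)=\frac1{\alpha-1}\log\frac{f(w(R))}{\Phi(R)}\quad(\alpha>1).
\end{equation}
Adding or removing a point changes one term of $\Phi$. Hence, if we keep the color weights in an array, we can maintain $\Phi$ in $O(1)$ time per change.

\paragraph{Bounds on the entropy.}
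If $D$ has at most $n$ outcomes and its largest probability is $\mu$, then for all $\alpha\ge1$
\begin{equation}\label{eq:bounds}
1-\mu\le\log\frac1\mu\le H_\alpha(D)\le\log n.
\end{equation}
The middle inequality follows from $\log(1/D(c))\ge\log(1/\mu)$ when $\alpha=1$, and from $\sum_cD(c)^\alpha\le\mu^{\alpha-1}$ when $\alpha>1$. The last one is Jensen's inequality.

\paragraph{Range counting and sampling.}
We use the range tree in the following standard form~\cite[Chapter 5]{BCKO}. For $n$ points in $\R^{d-1}$, $d\ge2$, one can construct in $O(n\log^dn)$ time a family of \emph{canonical subsets} of total size $O(n\log^{d-1}n)$. The points in any rectangle form a disjoint union of $O(\log^{d-1}n)$ canonical subsets, which can be found in $O(\log^{d-1}n)$ time.

\begin{lem}\label{lem:range}
There is a structure of size $O(n\log^{d-1}n)$, built in $O(n\log^dn)$ time, that does each of the following in $O(\log^dn)$ time, given a rectangle $R$ and a color $a$:
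\begin{enumerate}
\item[(i)] compute $w(R)$ and $w_a(R)$;
\item[(ii)] draw a point of $P\cap R$ whose color is not $a$, if there is one, with probability proportional to its weight.
\end{enumerate}
Taking an unused color for $a$ in (ii) gives a sample from $D_R$.
\end{lem}
\begin{proof}
Let $d=1$ and sort the points. Let $S(i)$ be the weight of the first $i$ points, and let $S_a(i)$ be the weight of those among them that have color $a$. Store $S$. For each color $a$, store the sorted list of its positions $i$ together with the values $S_a(i)$. The range $R$ consists of some positions $l+1,\dots,r$, so (i) takes a constant number of binary searches.

For (ii), let $G=S-S_a$, which is nondecreasing. Draw $z$ uniformly from $(G(l),G(r)]$ and return the first position $i$ with $G(i)\ge z$. A binary search in the list of $a$ finds the gap of that list that contains $i$. In this gap $S_a$ is constant, so a binary search in $S$ finds $i$.

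For $d>1$, build a range tree on the first $d-1$ coordinates. Give each canonical subset the structure above on the last coordinate. For (i), add up the answers from the $O(\log^{d-1}n)$ subsets of the query. For (ii), use (i) to choose one of these subsets in proportion to its eligible weight, and sample inside it.
\end{proof}

\section{Exact Data Structures}\label{sec:exact}
Fix $\alpha\ge1$ and an integer $1\le s\le n$. Replace each coordinate by its rank in $\{0,\dots,n-1\}$, breaking ties arbitrarily. After $2d$ binary searches, a query has the form $R=\prod_{j=1}^d[l_j,r_j)$ with integer endpoints in $[0,n]$. Call $R$ a \emph{grid rectangle} if all its endpoints are multiples of $s$.

\paragraph{Data structure.}
Store the points in order of each coordinate, the structure of Lemma~\ref{lem:range}, and a table of $\Phi$ for the $O((n/s)^{2d})$ grid rectangles.

\paragraph{Query procedure.}
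Round every $l_j$ up and every $r_j$ down to a multiple of $s$. This gives a grid rectangle $R'\subseteq R$, or the empty set, for which $\Phi=0$. A point of $R\setminus R'$ has, for some $j$, its $j$-th coordinate in $[l_j,l_j+s)\cup[r_j-s,r_j)$. At most $2ds$ points of $P$ have this property, and we read them off the sorted lists. Let $C$ be the set of their colors, with duplicates removed by sorting. Every other color has the same weight in $R$ and in $R'$, so
\[
\Phi(R)=\Phi(R')+\sum_{c\in C}\bigl(f(w_c(R))-f(w_c(R'))\bigr).
\]
We evaluate this with $O(s)$ calls to Lemma~\ref{lem:range}(i), and obtain the entropy from~\eqref{eq:phi}.

\paragraph{Construction.}
Fix all endpoints of a grid rectangle except $r_d$. There are $O((n/s)^{2d-1})$ choices. For each, increase $r_d$ from $l_d$ to $n$ while maintaining $\Phi$, and record $\Phi$ at the multiples of $s$. Each step adds at most one point, so each choice costs $O(n)$ time. This proves the following theorem.

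\begin{thm}\label{thm:exact}
For every $\alpha\ge1$ and every integer $1\le s\le n$, there is a structure of size $O(n\log^{d-1}n+(n/s)^{2d})$, built in $O(n\log^dn+n(n/s)^{2d-1})$ time, that computes $H_\alpha(P\cap R)$ for any rectangle $R$ in $O(s\log^dn)$ time.
\end{thm}

For $d=1$, the choice $s=\lceil n^t\rceil$ gives the first row of Table~\ref{tab}. The choice $s=\lceil n^{1-t}\rceil$ implies the second row, with a table of size $O(n^{2dt})$ in place of $O(n^{(2d-1)t+1})$.

\section{Approximate Data Structures}
The first two subsections use only the structure of Lemma~\ref{lem:range}. The order and the error parameter may therefore be given with the query.

\subsection{Additive approximation}\label{sec:add}
\paragraph{Query procedure.}
Let $D$ be a distribution on at most $n$ colors. Draw $b_1,\dots,b_k$ independently from $D$ and compute
\[
\hat h=\frac1k\sum_{i=1}^k\log\frac1{D(b_i)}\quad(\alpha=1),\qquad
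\hat h=-\frac1{\alpha-1}\log\Bigl(\frac1k\sum_{i=1}^kD(b_i)^{\alpha-1}\Bigr)\quad(\alpha>1).
\]
In both cases $\hat h\ge0$. For $D=D_R$, Lemma~\ref{lem:range} lets us compute $\hat h$ in $O(k\log^dn)$ time.

\begin{lem}\label{lem:add}
Let $k\ge8\log^2(en)/\Delta^2$ if $\alpha=1$, and $k\ge8n^{1-1/\alpha}/\eta^2$ if $\alpha>1$. Then $|\hat h-H_\alpha(D)|\le\Delta$ with probability at least $7/8$.
\end{lem}
\begin{proof}
Let $b$ be a sample from $D$. For $\alpha=1$, the variable $X=\log(1/D(b))$ has mean $H_1(D)$. The function $\log^2(ex)$ is increasing and concave for $x\ge1$, and $\E[1/D(b)]\le n$. By Jensen's inequality,
\[
\E X^2\le\E\log^2(e/D(b))\le\log^2(en),
\]
and Chebyshev's inequality gives the claim.

For $\alpha>1$, the variable $X=D(b)^{\alpha-1}$ has mean $M=\sum_cD(c)^\alpha=2^{(1-\alpha)H_\alpha(D)}$. Since $D(b)^\alpha\le M$, we have $X\le M^{1-1/\alpha}$. Together with~\eqref{eq:bounds} this gives
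\begin{equation}\label{eq:moment}
\E X^2/M^2\le M^{-1/\alpha}=2^{(1-1/\alpha)H_\alpha(D)}\le n^{1-1/\alpha}.
\end{equation}
By Chebyshev's inequality, with probability at least $7/8$ the sample mean $\hat M$ satisfies
\[
1-\eta\le\hat M/M\le1+\eta\le1/(1-\eta).
\]
As $\log(1-\eta)=(1-\alpha)\Delta$, taking logarithms finishes the proof.
\end{proof}

\paragraph{Analysis.}
We may assume $\Delta\le\log n$, since otherwise $0$ is a valid answer. The median of $O(\log n)$ trials takes $O(k\log^{d+1}n)$ time. For $\alpha>1$, concavity of $1-2^{-x}$ gives $\eta\ge\frac12\min\{1,(\alpha-1)\Delta\}$. Hence
\begin{equation}\label{eq:eta}
\eta^{-2}=O(\beta/\Delta^2)\qquad\text{if }\Delta\le1\text{ or }(\alpha-1)\Delta\le3 .
\end{equation}

To obtain the factor $\beta/\Delta^2$ for large errors too, suppose that $(\alpha-1)\Delta>3$. Use $k=\lceil32(n/2^\Delta)^{1-1/\alpha}\rceil$ samples and let a trial return $\min\{\hat h,\log n\}$. By Markov's inequality, $\hat M\le8M$ with probability at least $7/8$, and then the answer is at least $H_\alpha(D)-\Delta$. If $H_\alpha(D)\ge\log n-\Delta$, the answer is always at most $H_\alpha(D)+\Delta$. Otherwise~\eqref{eq:moment} and Chebyshev's inequality give $\hat M\ge M/2$ with probability at least $7/8$, which yields the same upper bound. So a trial succeeds with probability at least $3/4$. Finally, $2^{-y}=O(\min\{1,y^{-2}\})$ for $y=(1-1/\alpha)\Delta$, so $k=O(\min\{1,\beta/\Delta^2\}\,n^{1-1/\alpha})$.

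\begin{thm}\label{thm:add}
There is a structure of size $O(n\log^{d-1}n)$, built in $O(n\log^dn)$ time, that, given $R$, $\alpha\ge1$ and $0<\Delta\le\log n$, returns $h$ with $|h-H_\alpha(P\cap R)|\le\Delta$ with high probability. The query time is $O(\log^{d+3}n/\Delta^2)$ for $\alpha=1$, and $O(\min\{\beta/\Delta^2,\eta^{-2}\}\,n^{1-1/\alpha}\log^{d+1}n)$ for $\alpha>1$.
\end{thm}

\subsection{Multiplicative approximation}\label{sec:mult}
Let $a$ be a color with $0<D(a)<1$. Put $q=1-D(a)$, and let $D'$ be $D$ conditioned on avoiding $a$. Substituting $D(c)=qD'(c)$ for $c\ne a$ in the definition of entropy gives $H_\alpha(D)=\Psi(H_\alpha(D'))$, where
\[
\Psi(x)=\begin{cases}
(1-q)\log\frac1{1-q}+q\log\frac1q+qx,&\alpha=1,\\[4pt]
-\frac1{\alpha-1}\log\bigl((1-q)^\alpha+q^\alpha2^{(1-\alpha)x}\bigr),&\alpha>1.
\end{cases}
\]

\paragraph{Query procedure.}
Draw one color $a$ from $D=D_R$ and compute $q$. If $q=0$, return $0$. Otherwise compute the estimate $\hat h$ of Lemma~\ref{lem:add} for $D'$ with $\Delta=\eps/64$, and return $\Psi(\hat h)$.

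\paragraph{Correctness.}
The following lemma says that restoring the color scales the error by at most $2q$, and that $q$ is at most twice the entropy on average.

\begin{lem}\label{lem:delete}
Let $\alpha\ge1$.
\begin{enumerate}
\item[(a)] For $0<q<1$ and $x\ge0$, we have $0\le\Psi'(x)\le2q$.
\item[(b)] If $a$ is drawn from $D$ and $q=1-D(a)$, then $\E q\le2H_\alpha(D)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For $\alpha=1$ the derivative is $q$. For $\alpha>1$, put $y=2^{(1-\alpha)x}\le1$ and $m=\max\{q,1-q\}\ge1/2$. Then
\[
0\le\Psi'(x)=\frac{q^\alpha y}{(1-q)^\alpha+q^\alpha y}\le\frac{q^\alpha}{(1-q)^\alpha+q^\alpha}\le\Bigl(\frac qm\Bigr)^\alpha\le\frac qm\le2q.
\]
(b) Let $\mu$ be the largest probability of $D$. By~\eqref{eq:bounds},
\[
\E q=1-\sum_cD(c)^2\le1-\mu^2\le2(1-\mu)\le2H_\alpha(D).\qedhere
\]
\end{proof}

If $q=0$, then $D$ has a single color and the answer is exact. In general, (b) and Markov's inequality give $q\le16H_\alpha(D)$ with probability at least $7/8$. For every $a$ with $q>0$, Lemma~\ref{lem:add} gives $|\hat h-H_\alpha(D')|\le\Delta$ with probability at least $7/8$. Both $\hat h$ and $H_\alpha(D')$ are nonnegative, so (a) shows that, with probability at least $3/4$,
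\[
|\Psi(\hat h)-H_\alpha(D)|\le2q\Delta\le\tfrac\eps2H_\alpha(D).
\]
This suffices, because $1-\eps/2\ge1/(1+\eps)$ for $\eps\in(0,1)$.

\paragraph{Analysis.}
Lemma~\ref{lem:range} samples from $D'$ and evaluates $D'(c)=w_c(R)/(w(R)-w_a(R))$ in $O(\log^dn)$ time. We return the median of $O(\log n)$ trials, each with a fresh color $a$. The sample size is given by Lemma~\ref{lem:add} and~\eqref{eq:eta}.

\begin{thm}\label{thm:mult}
There is a structure of size $O(n\log^{d-1}n)$, built in $O(n\log^dn)$ time, that, given $R$, $\alpha\ge1$ and $\eps\in(0,1)$, returns $h$ with
\[
H_\alpha(P\cap R)/(1+\eps)\le h\le(1+\eps)H_\alpha(P\cap R)
\]
with high probability. The query time is $O(\log^{d+3}n/\eps^2)$ for $\alpha=1$, and $O(\beta\,n^{1-1/\alpha}\log^{d+1}n/\eps^2)$ for $\alpha>1$.
\end{thm}

It is remarked in~\cite{EKS} that the range trees used there can be made dynamic. Our two randomized queries need only operations (i) and (ii), which those trees provide, so they can run on them as well.

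\subsection{Deterministic approximation for $d=1$}\label{sec:line}
Let all weights be $1$, and number the points $0,\dots,n-1$ from left to right. For an interval $[i,j)$ with $N=j-i$ points, define
\[
F(i,j)=\begin{cases}f(N)-\Phi([i,j)),&\alpha=1,\\ \Phi([i,j)),&\alpha>1,\end{cases}
\qquad
\rho=\begin{cases}1+\eps,&\alpha=1,\\2^{\alpha\eps},&\alpha>1.\end{cases}
\]
The function $F$ does not decrease when the interval grows. This is clear for $\alpha>1$. For $\alpha=1$, adding a point whose color already occurs $m\le N$ times changes $F$ by
\[
\bigl(f(N+1)-f(N)\bigr)-\bigl(f(m+1)-f(m)\bigr),
\]
which is nonnegative because $f$ is convex.

For $\alpha>1$, the nonzero values of $F$ lie in $[1,n^\alpha]$. For $\alpha=1$ they lie in $[2,n\log n]$: an interval with $F>0$ contains two adjacent points of different colors, and $F=2$ on this pair. In both cases every nonzero value lies in $[\rho^\ell,\rho^{\ell+1})$ for some $\ell\in\{0,\dots,\Lambda\}$, where $\Lambda=O(\log n/\eps)$.

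\paragraph{Data structure.}
For every $i$ and every $\ell\le\Lambda$, store the least $j$ with $F(i,j)\ge\rho^\ell$. Call it $J_\ell(i)$, and put $J_\ell(i)=\infty$ if there is none. By monotonicity of $F$, the value $J_\ell(i)$ is nondecreasing in both $i$ and $\ell$. For a fixed $\ell$ we therefore compute all $J_\ell(i)$ with a window whose two ends only move right. We maintain $F$ in $O(1)$ time per move, so each $\ell$ costs $O(n)$ time.

\paragraph{Query procedure.}
Convert the query to $[i,j)$, and find by binary search the largest $\ell$ with $J_\ell(i)\le j$. If there is none, then $F(i,j)=0$. For a nonempty range this means that $\alpha=1$ and the entropy is $0$, so we return $0$. Otherwise $\rho^\ell\le F(i,j)<\rho^{\ell+1}$. We return $h=\rho^{\ell+1}/N$ if $\alpha=1$, and $h=\frac1{\alpha-1}\log(N^\alpha/\rho^\ell)$ if $\alpha>1$. The searches take $O(\log n+\log\Lambda)$ time, and the error bounds below follow at once from~\eqref{eq:phi}.

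\begin{thm}\label{thm:line}
Let $d=1$, let all weights be $1$, and fix $\alpha\ge1$ and $\eps\in(0,1)$. There is a deterministic structure of size $O(n\log n/\eps)$, built in $O(n\log n/\eps)$ time, that answers a query interval $R$ in $O(\log(n/\eps))$ time. With $H=H_\alpha(P\cap R)$, its answer $h$ satisfies
\[
H\le h\le(1+\eps)H\quad(\alpha=1),\qquad H\le h\le H+\eps\,\frac{\alpha}{\alpha-1}\quad(\alpha>1).
\]
\end{thm}

\section{Conclusion}
The eight data structure theorems of~\cite{EKS} follow from a grid of frequency sums, a sample mean with one random color deleted, and a table of thresholds. The partitioning algorithms of~\cite{EKS} use range entropy structures as black boxes, so they can use the present ones unchanged. The questions raised there remain open: dynamic exact structures, the gap between the exact upper and lower bounds, and fast deterministic approximation for $d>1$.

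\begin{thebibliography}{99}
\small
\bibitem{BDKR} T.~Batu, S.~Dasgupta, R.~Kumar, R.~Rubinfeld. The complexity of approximating the entropy. \emph{SIAM J. Comput.} 35(1), 2005.
\bibitem{BCKO} M.~de Berg, O.~Cheong, M.~van Kreveld, M.~Overmars. \emph{Computational Geometry: Algorithms and Applications}, 3rd edition. Springer, 2008.
\bibitem{BKMT} P.~Bose, E.~Kranakis, P.~Morin, Y.~Tang. Approximate range mode and range median queries. \emph{STACS}, 2005.
\bibitem{CKOS} C.~Caferov, B.~Kaya, R.~O'Donnell, A.~C.~C.~Say. Optimal bounds for estimating entropy with PMF queries. \emph{MFCS}, 2015.
\bibitem{CR} C.~Canonne, R.~Rubinfeld. Testing probability distributions underlying aggregated data. \emph{ICALP}, 2014. arXiv:1402.3835.
\bibitem{CCM} A.~Chakrabarti, G.~Cormode, A.~McGregor. A near-optimal algorithm for computing the entropy of a stream. \emph{SODA}, 2007.
\bibitem{CDLMW} T.~M.~Chan, S.~Durocher, K.~G.~Larsen, J.~Morrison, B.~T.~Wilkinson. Linear-space data structures for range mode query in arrays. \emph{Theory Comput. Syst.} 55(4), 2014.
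\bibitem{DM} S.~Durocher, J.~Morrison. Linear-space data structures for range mode query in arrays. arXiv:1101.4068, 2011.
\bibitem{EKS} A.~Esmailpour, S.~Krishnan, S.~Sintos. Range (R\'enyi) entropy queries and partitioning. \emph{Log. Methods Comput. Sci.} 21(4:17), 2025. arXiv:2312.15959.
\bibitem{GJM} P.~Golia, B.~Juba, K.~S.~Meel. A scalable Shannon entropy estimator. \emph{CAV}, 2022. arXiv:2206.00921.
\bibitem{GJLT} M.~Greve, A.~G.~J{\o}rgensen, K.~D.~Larsen, J.~Truelsen. Cell probe lower bounds and approximations for range mode. \emph{ICALP}, 2010.
\bibitem{HNO} N.~J.~A.~Harvey, J.~Nelson, K.~Onak. Sketching and streaming entropy via approximation theory. \emph{FOCS}, 2008. arXiv:0804.4138.
\bibitem{KS} S.~Krishnan, S.~Sintos. Range entropy queries and partitioning. \emph{ICDT}, 2024.
\bibitem{KMS} D.~Krizanc, P.~Morin, M.~Smid. Range mode and range median queries on lists and trees. \emph{Nordic J. Comput.} 12(1), 2005.
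\bibitem{OS} M.~Obremski, M.~Skorski. R\'enyi entropy estimation revisited. \emph{APPROX/RANDOM}, 2017.
\end{thebibliography}
\end{document}
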